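\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Drawing Graphs with Strongly Monotone Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider straight-line drawings in which any two vertices $u$ and $v$ are joined by a path whose every edge makes strict progress in the direction from $u$ to $v$. Such drawings are called \emph{strongly monotone}. We determine exactly when they can be made planar.

First, we prove that every $2$-connected planar graph has a planar strongly monotone drawing, with any prescribed embedding. This answers the main open question of Felsner, Igamberdiev, Kindermann, Klemz, Mchedlidze, and Scheucher (SoCG 2016).

Second, we prove that a connected graph with a prescribed planar embedding has such a drawing if and only if none of its cycles encloses a vertex outside the block of that cycle.

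Third, when the embedding can be chosen, we prove that a connected graph has such a drawing if and only if it has a planar embedding with all its cut vertices on one face. These graphs can therefore be recognized in linear time.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a straight-line drawing of a graph and let $d$ be a vector. A path $(v_1,\dots,v_k)$ is \emph{$d$-monotone} if $\ip{d}{v_{i+1}-v_i}>0$ for $i=1,\dots,k-1$. The drawing is \emph{monotone} if any two vertices $u$ and $v$ are joined by a $d$-monotone path for some $d$. It is \emph{strongly monotone} if one can always take $d=v-u$. Both notions are due to Angelini et al.~\cite{acdfp}. Planar monotone drawings exist for all connected planar graphs~\cite{hr}, and the embedding can be prescribed if the graph is $2$-connected~\cite{adk}. Recent work asks how few directions $d$ suffice~\cite{kw}.

Less is known about planar strongly monotone drawings. Kindermann et al.~\cite{kssw} constructed them for trees and for $2$-connected outerplanar graphs, and found connected planar graphs that have none. N\"ollenburg et al.~\cite{npr} constructed them for planar $3$-trees and proved that some trees require exponential area. The strongest results we know of are by Felsner et al.~\cite{fikkms}, who handled $3$-connected planar graphs, outerplanar graphs, and $2$-trees. Their main open question is whether every $2$-connected planar graph has a planar strongly monotone drawing. Augmenting the graph to a $3$-connected one does not settle this, since the monotone paths may use the added edges.

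We answer this question and complete the classification.
\begin{itemize}
\item First, every $2$-connected plane graph has a planar strongly monotone drawing that respects its embedding and whose outer cycle is strictly convex (Theorem~\ref{th:biconnected}).
\item Second, for connected plane graphs the only obstruction is a cycle that encloses a vertex outside its own block (Theorem~\ref{th:fixed}).
\item Third, a connected graph has a planar strongly monotone drawing if and only if adding a vertex adjacent to all its cut vertices results in a planar graph. This can be tested in linear time (Theorem~\ref{th:variable}).
\end{itemize}

Our starting point is the idea by which Aichholzer et al.~\cite{spanners} draw every connected planar graph with spanning ratio $1+\epsilon$. They place a vertex so far from the rest of the drawing that the rest behaves like a single point; for the pairs involving that vertex, it then only matters that the rest is connected. We move one or two vertices of a circle packing far away from all the others. The others then behave like a single point, and can be substituted for a point of an existing drawing. The role of connectivity is played by the fact that, in a convex drawing, every vertex can be reached monotonically from the lowest one.

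We also build on Felsner et al.~\cite{fikkms}. They discovered that primal-dual circle packings give strongly monotone drawings, and our Lemma~\ref{le:leaves} adapts the way they add leaves to a tree. The marks that we keep on the edges serve the same purpose as the ``bubbles'' in their construction for $2$-trees.

\section{Preliminaries}

Graphs are finite and simple. A \emph{block} is a maximal $2$-connected subgraph or an edge that lies on no cycle. We write $G+uv$ for $G$ with the edge $uv$ added if it is missing. A \emph{plane graph} is a graph with a planar embedding and a designated outer face, and its drawings must respect both. Vertices and edges incident to the outer face are \emph{outer}. All our drawings are planar and straight-line, and we identify a vertex with its point. A cycle \emph{encloses} the vertices in the bounded component of its complement.

A vertex $v$ of a drawing is \emph{exposed} if there is a vector $n$ with $\ip{n}{v-w}>0$ for every other vertex $w$. An edge is \emph{exposed} if all the vertices other than its ends lie strictly on one side of the line through it. The ends of an exposed edge are exposed.

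A \emph{marked drawing} has one distinguished point, called a \emph{mark}, in the interior of each edge. Vertices and marks are \emph{nodes}, and paths are taken in the graph subdivided at the marks. A path \emph{links} two nodes $a$ and $b$ if it is a $(b-a)$-monotone path from $a$ to $b$; its reverse then links $b$ and $a$. A marked drawing is \emph{good} if any two nodes are linked. A good drawing is strongly monotone. Links are defined by strict inequalities, so they persist when marks slide slightly along their edges.

A \emph{brick} is a plane graph that is a triangle or is $3$-connected. We use the theorem of Brightwell and Scheinerman~\cite{bs} in the following form; see also~\cite{fr} and~\cite[Section~3]{fikkms}.

\begin{theorem}[\cite{bs}]\label{th:packing}
For every brick $H$ there are closed disks $D_v$ and $D_f$ on the sphere $\mathbb C\cup\{\infty\}$, one for each vertex $v$ and each face $f$, with the following properties.
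\begin{enumerate}[(i)]
\item The vertex disks have disjoint interiors, and so do the face disks. A vertex disk meets a face disk only if the vertex and the face are incident.
\item For every edge $e=uv$ with incident faces $f$ and $g$, the disks $D_u$ and $D_v$ touch at a point $p_e$, the disks $D_f$ and $D_g$ touch at $p_e$ as well, and the two common tangents are orthogonal.
\item Call a point $\zeta$ \emph{admissible} if it is interior to the disk of the outer face and lies in no vertex disk. Let $\varphi$ be a M\"obius transformation that sends an admissible point to $\infty$. Then the centers of the disks $\varphi(D_v)$ give a drawing of $H$ or of its mirror image. Each face $f$, including the outer one, is delimited by a convex polygon circumscribed about the circle $\varphi(\partial D_f)$, which touches each edge $e$ of $f$ at $\varphi(p_e)$.
\end{enumerate}
\end{theorem}

For a triangle, which is not covered in~\cite{bs}, take three mutually tangent disks, together with the two disks bounded by the circle through their points of tangency. We always mark the drawing in~(iii) at the points $\varphi(p_e)$. Its polygons are strictly convex, so its outer edges are exposed.

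\section{Drawings from Circle Packings}

In this section we construct good drawings in which almost all the nodes are arbitrarily close to one point.

A marked drawing of a $2$-connected plane graph is \emph{tangential} if its outer cycle is a convex polygon and every internal face is a convex polygon with an inscribed circle that touches each of its edges at the mark. All angles of internal faces are then smaller than $\pi$. A marked drawing is \emph{generic} if, for every edge, the perpendicular to the edge through its mark contains no other node.

Part~(a) of the next lemma is a standard property of convex subdivisions. Part~(b) extends the result of~\cite{fikkms} on circle packings from vertices to marks. We prove it by the walk through dual cells that Dobkin et al.~\cite{dfs} used for Delaunay triangulations.

\begin{lemma}\label{le:tangential}
Let $\Delta$ be a tangential drawing.
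\begin{enumerate}[(a)]
\item If $z$ is the only vertex that minimizes $\ip{d}{\cdot}$, then there is a $d$-monotone path from $z$ to every vertex.
\item If $\Delta$ is generic, then it is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the convex region bounded by the outer cycle.

(a) Let $v\neq z$ be a vertex. The segment from $v$ to $z$ lies in $\Pi$, so it starts in the closure of an internal face incident to $v$. Hence $z-v$ is a non-negative combination of the vectors from $v$ to its two neighbors on that face. One of these neighbors has a smaller value of $\ip{d}{\cdot}$ than $v$. Repeating this step leads to $z$.

(b) Join the center of each inscribed circle to the marks of its face by segments, called \emph{spokes}. The spokes cut the internal faces into kites, each containing one vertex. The \emph{cell} of a vertex is the union of its closed kites. The cells tile $\Pi$, and the mark of an edge belongs to the cells of both its ends. A side shared by kites of distinct vertices $w$ and $w'$ is a spoke ending at the mark of the edge $ww'$. It is perpendicular to $ww'$, and the kite of $w$ lies on the same side of it as $w$.

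Let $a$ and $b$ be distinct nodes and let $d=b-a$. If $a$ is a vertex, set $u=a$. Otherwise, by genericity, the edge of $a$ is not perpendicular to $d$, and we let $u$ be its end with $\ip{d}{u-a}>0$. Symmetrically, let $v$ be $b$ or the end of the edge of $b$ with $\ip{d}{b-v}>0$. It suffices to find a $d$-monotone path from $u$ to $v$.

Choose points $a_k\to a$ and $b_k\to b$ interior to kites of $u$ and $v$, respectively, so that the segment $a_kb_k$ avoids all corners of kites. This segment lies in the interior of $\Pi$. The cells it visits form a $(b_k-a_k)$-monotone path from $u$ to $v$. Passing to a subsequence, we may assume that this path does not depend on $k$. For each of its edges $ww'$, in the limit we have $\ip{d}{w'-w}\geq 0$, and the segment $ab$ meets the perpendicular to $ww'$ through its mark. If equality held, both $a$ and $b$ would lie on that perpendicular, contrary to genericity.
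\end{proof}

\begin{lemma}\label{le:generic}
Given the disks of Theorem~\ref{th:packing}, there are finitely many circles on the sphere such that every admissible point $\zeta$ on none of them yields a generic drawing.
\end{lemma}

\begin{proof}
Fix an edge $e=uv$ and consider the pencil of circles tangent to $\partial D_u$ at $p_e$, including $\partial D_u$ itself. The perpendicular through the mark of $e$ is the image of the member of the pencil through $\zeta$. It contains the mark of an edge $e'\neq e$ only if that member passes through $p_{e'}$. It contains a vertex $w$ only if that member is orthogonal to $\partial D_w$.

Each condition excludes at most one member. Indeed, after $p_e$ is sent to $\infty$, the pencil consists of parallel lines. The curves $\partial D_u$ and $\partial D_v$ are two of these lines, and every other $\partial D_w$ is a bounded circle.
\end{proof}

We now move two adjacent vertices far away from the rest.

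\begin{lemma}\label{le:twopoles}
Let $H$ be a brick with an outer edge $st$, and fix distinct points for $s$ and $t$. For all but finitely many points $x$ interior to the segment $st$, there is a sequence of generic tangential drawings of $H$, with $s$ and $t$ at the given points and the mark of $st$ at $x$, such that:
\begin{enumerate}
\item the nodes other than $s$, $t$, and $x$, which we call \emph{new}, converge to $x$;
\item every outer edge other than $st$ is exposed, and its outward unit normal converges to the unit normal of $st$ that points to the side on which $H$ is drawn; and
\item no path that links two new nodes passes through $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the disks of Theorem~\ref{th:packing} and send $p_{st}$ to $\infty$. After a similarity, possibly reversing the orientation, we have $D_s=\{\operatorname{Re}z\leq 0\}$ and $D_t=\{\operatorname{Re}z\geq 1\}$, and the disk of the outer face is $\{\operatorname{Im}z\geq 0\}$. All other vertex disks are bounded.

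Write $x=\xi s+(1-\xi)t$, where $0<\xi<1$. For all but finitely many $\xi$, the line $\operatorname{Re}z=\xi$ is not one of the circles of Lemma~\ref{le:generic}. Then, for all large $M$, the point $\zeta=\xi+iM$ is admissible and the map $\varphi(z)=1/(z-\zeta)$ yields a generic tangential drawing. In this drawing $s$, $t$, and the mark of $st$ lie at
\[
-\frac{1}{2\xi},\qquad \frac{1}{2(1-\xi)},\qquad 0,
\]
respectively. A similarity independent of $M$ takes these points to the prescribed ones, and we choose its orientation so that the embedding is that of $H$. We verify the three properties before applying it, as $M\to\infty$.

On a bounded set we have $\varphi(z)=i/M+O(M^{-2})$. Every new node lies in the image of a bounded vertex disk, so it is at $i/M+O(M^{-2})$. This gives Property~1.

The image of the real line is the circle through $0$ with center $i/(2M)$. An outer edge other than $st$ is tangent to it at a new node $q$. Its outward normal is therefore $q-i/(2M)=i/(2M)+O(M^{-2})$. This gives Property~2.

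Suppose that a path linking new nodes $a$ and $b$ passes through the mark of $st$. Then it contains $s$ and $t$. Hence the triangle $sta$ lies in a strip of width $\|b-a\|=O(M^{-2})$. However, the smallest altitude of this triangle is $(1+o(1))/M$. So Property~3 holds for large $M$.
\end{proof}

To handle cut vertices we also need to move a single vertex far away, while keeping the opposite boundary almost perpendicular to the direction of that vertex. Let $H$ be a $2$-connected plane graph, let $c$ be an outer vertex, and let $y$ and $y'$ be the neighbors of $c$ on the outer cycle. The outer edges other than $cy$ and $cy'$ form the \emph{rim} of $H$. We call $H$ a \emph{sector with apex $c$} if $H+yy'$ is a triangle or is $3$-connected.

\begin{lemma}\label{le:onepole}
Let $H$ be a sector with apex $c$. Fix a point for $c$ and a point $x\neq c$. There is a sequence of generic tangential drawings of $H$, with $c$ at the given point, such that:
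\begin{enumerate}
\item the nodes other than $c$, which we call \emph{new}, converge to $x$; and
\item every rim edge is exposed, and its outward unit normal converges to the direction of $x-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\geq 6$, arrange $N$ copies of $H$ around a common vertex $c$, identifying the edge $cy'$ of each copy with the edge $cy$ of the next. In the resulting plane graph $H_N$, the vertex $c$ is internal and the rims form the outer cycle.

We claim that $H_N$ is $3$-connected. The outer cycles of the copies form a subdivision of a wheel, whose branch vertices are $c$ and the copies of $y$. After any two vertices are deleted, the remaining branch vertices are thus still connected to one another. Any other vertex $v$ belongs to one copy of $H$. By the $3$-connectivity of $H+yy'$, there are three paths from $v$ to $\{y,c,y'\}$ that share only $v$ and meet this set only at their ends. They do not use $yy'$. If $v$ is not deleted, one of them survives. The claim follows.

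Apply Theorem~\ref{th:packing} to $H_N$. The disk $D_c$ is disjoint from the disk of the outer face. After a M\"obius transformation, the former is centered at $0$ and the latter is $\{|z|\geq 1\}$. The point $\infty$ is admissible. Indeed, a vertex disk containing it would be orthogonal to the unit circle, so it would also contain $0$ and overlap $D_c$. Consider the corresponding drawing of $H_N$.

Some copy of $H$ has an angle $\theta\leq 2\pi/N$ at $c$. It occupies the intersection of the convex outer polygon with a wedge of angle $\theta$ at $0$, so its drawing is tangential. Rotate it so that the wedge contains the point $1$, and let $N\to\infty$.

The rim edges are exposed and are tangent to the unit circle inside the wedge. Hence their marks, their ends, and their outward unit normals all converge to $1$. The copy lies within distance $1/\cos\theta\leq 2$ of $0$, so the inscribed circle of each of its internal faces has diameter $O(\theta)$. The number of these circles does not depend on $N$. Their union is connected, because the circles of two faces sharing an edge touch at its mark. This union contains all the marks of the copy, which therefore converge to $1$. So do the internal vertices, as each lies in the convex hull of the marks of its edges.

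Finally, by Lemma~\ref{le:generic}, we can replace $\infty$ by a nearby admissible point to make the drawing generic, while changing the nodes and the normals by less than $1/N$. A similarity of the appropriate orientation now takes $c$ to its prescribed point and $1$ to $x$.
\end{proof}

\section{Drawings of 2-Connected Graphs}

In this section we answer the question of Felsner et al.

\begin{theorem}\label{th:biconnected}
Every $2$-connected plane graph has a planar strongly monotone drawing whose outer cycle is a strictly convex polygon.
\end{theorem}

We assemble the drawing from those of Lemmata~\ref{le:twopoles} and~\ref{le:onepole}. The first step is to show that a drawing concentrated near a node $x$ inherits all the links of $x$.

Let $\Gamma$ be a good drawing and let $x$ be a node of one of two kinds.
\begin{itemize}
\item $x$ is the mark of an edge $st$. The \emph{poles} are $s$ and $t$, and all the nodes of $\Gamma$ other than $x$ are \emph{old}.
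\item $x$ is a vertex of degree one, with neighbor $c$. The only \emph{pole} is $c$, and all the nodes of $\Gamma$ other than $x$ and the mark of $cx$ are \emph{old}.
\end{itemize}

\begin{lemma}\label{le:collapse}
There is $\delta>0$ with the following property. Let $\Delta$ be a tangential drawing whose vertices are the poles and some points within distance $\delta$ of $x$. Let $q$ be a node of $\Delta$ within distance $\delta$ of $x$ that is neither a pole nor the mark of an edge between poles. Let $w$ be an old node, and if $q$ is a mark assume that its edge is not perpendicular to $q-w$. Then $w$ and $q$ are linked by a path that uses only old nodes and nodes of $\Delta$, and no edge between poles.
\end{lemma}

\begin{proof}
Fix an old node $w$. A path that links $w$ to $x$ in $\Gamma$ consists of a path $P$ of old nodes from $w$ to a pole $z$, followed by the segment $zx$. Thus $\ip{x-w}{x-z}>0$. If there is a second pole $z'$, then also $\ip{x-w}{z'-x}>0$, since $x$ lies between $z$ and $z'$.

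By continuity, for all points $q$ and $q'$ close enough to $x$, the path $P$ is $(q-w)$-monotone and
\[
\ip{q-w}{z}<\ip{q-w}{q'}<\ip{q-w}{z'},
\]
where the last inequality is omitted if there is only one pole. Choose $\delta$ so that this holds for every old node.

Now let $d=q-w$. With respect to $d$, the pole $z$ is the unique lowest vertex of $\Delta$, and $z'$, if it exists, is the unique highest one. Let $v=q$ if $q$ is a vertex, and let $v$ be the lower end of the edge of $q$ otherwise. Then $v\neq z'$. Lemma~\ref{le:tangential}(a) gives a $d$-monotone path from $z$ to $v$, which cannot visit $z'$. Prepend $P$ and, if $q$ is a mark, append $vq$.
\end{proof}

Let $st$ be an edge of a plane graph and let $H$ be a brick with outer edge $st$, whose other vertices are new. To \emph{attach $H$ along $st$} is to insert $H$ on one side of $st$, so that the internal faces of $H$ become internal faces of the resulting graph.

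\begin{lemma}\label{le:attach}
Let $\Gamma$ be a good drawing of a plane graph $G'$ with at least three vertices. Let $G$ be obtained from $G'$ by attaching a brick $H$ along an edge $st$, and then possibly deleting $st$. Then $G$ has a good drawing such that:
\begin{enumerate}
\item the exposed vertices of $\Gamma$, and its exposed edges other than $st$, remain exposed;
\item if $st$ is exposed in $\Gamma$ and $H$ is attached on the side that contains no vertex, then the outer edges of $H$ other than $st$ are exposed; and
\item if $st$ is exposed in $\Gamma$, $H$ is attached on the other side, and $st$ is kept, then $st$ remains exposed.
\end{enumerate}
\end{lemma}

\begin{proof}
Slide the mark $x$ of $st$ slightly, so that Lemma~\ref{le:twopoles} applies to it. Add to $\Gamma$ a drawing $\Delta$ of $H$ that is far enough along the sequence of that lemma. The drawing $\Delta$ lies in the convex hull of $s$, $t$, and a small disk around $x$. This hull meets $\Gamma$ only in the segment $st$, so the result is planar and has the required embedding.

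By Lemma~\ref{le:tangential}(b), any two nodes of $\Delta$ are linked. By Property~3 of Lemma~\ref{le:twopoles}, two new nodes are linked without using $st$. Slide the new marks slightly, keeping these links, so that no old node lies on the perpendicular through a new mark. By Lemma~\ref{le:collapse}, every old node is now linked to every new node without using $st$. If $st$ is kept, the drawing is therefore good.

If $st$ is deleted, it remains to repair the links between old nodes. Suppose that one of these finitely many paths is $d$-monotone and contains the subpath $(s,x,t)$. When the new nodes are close enough to $x$, the vertices $s$ and $t$ are the unique lowest and highest vertices of $\Delta$ with respect to $d$. Let $u$ be any new vertex. Lemma~\ref{le:tangential}(a), applied to $d$ and to $-d$, gives $d$-monotone paths from $s$ to $u$ and from $u$ to $t$. Together they replace $(s,x,t)$.

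The point $x$ lies strictly on the inner side of the supporting line that witnesses any exposed vertex, or any exposed edge other than $st$. Hence so do the new vertices, which gives Property~1.

For Property~2, consider an outer edge $e\neq st$ of $H$. It is exposed in $\Delta$. Its inner half-plane converges to the half-plane bounded by the line $st$ that is opposite to $H$. The interior of the latter contains all the vertices of $\Gamma$ other than $s$ and $t$. So $e$ is exposed in the whole drawing.

Property~3 holds because all the new vertices lie strictly on the side of $st$ on which $H$ is attached.
\end{proof}

The next lemma is a version of the decomposition into triconnected components~\cite{ht73} that keeps track of the embedding.

\begin{lemma}\label{le:decompose}
Let $B$ be a $2$-connected plane graph whose outer cycle contains the path $(y,c,y')$, and suppose that $B$ is not a sector with apex $c$. Then there is a $2$-connected plane graph $B'$ with fewer vertices, whose outer cycle contains $(y,c,y')$, such that $B$ is obtained from $B'$ by attaching a brick along an edge $st$ and then possibly deleting $st$. The edge $st$ is deleted only if it is not outer after the attachment.
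\end{lemma}

\begin{proof}
Let $T=\{y,c,y'\}$ and $B^+=B+yy'$, where $yy'$ is drawn in the outer face if it is missing. Let $\{s,t\}$ be a separation pair of $B^+$. Every component of $B^+-\{s,t\}$ is adjacent to both $s$ and $t$. Since $T$ is a triangle, exactly one component meets $T$. We call the others the \emph{pieces at $\{s,t\}$}. A piece $K$ is \emph{eligible} if $st$ is not an edge of $B^+$, or if some face of $B^+$ is incident to $st$ and to a vertex of $K$.

There is an eligible piece at every separation pair. To see this, suppose that $st$ is an edge, and list the other edges at $s$ in rotation order, starting next to $st$. By planarity, the edges to any one component are consecutive in the list. So the first and the last edge lead to different components, and one of these is an eligible piece.

By assumption, $B^+$ has a separation pair. Choose $\{s,t\}$ and an eligible piece $K$ at $\{s,t\}$ with as few vertices as possible. Let $H$ be the subgraph induced by $K\cup\{s,t\}$, plus the edge $st$. This graph is $2$-connected.

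Suppose that $H$ has a separation pair $\{s',t'\}$. It differs from $\{s,t\}$, since $K$ is connected. Some component of $H-\{s',t'\}$ avoids the adjacent vertices $s$ and $t$, so $\{s',t'\}$ also separates $B^+$. In $B^+-\{s',t'\}$, all the vertices outside $K$ lie in one component, because at least one of $s$ and $t$ survives. This component meets $T$. Hence every piece at $\{s',t'\}$ is contained in $K$, and properly so, as $s'$ or $t'$ belongs to $K$. This contradicts the choice of $K$. Thus $H$ is a triangle or is $3$-connected.

If $st$ is an edge of $B$, it shares a face of $B$ with a vertex of $K$, by eligibility. Otherwise, there are at least two angles at $s$ between an edge to $K$ and an edge not to $K$. They belong to distinct faces of $B$, and each of these faces is incident to $t$. Insert $st$ in one of them that is internal; then $st$ is not outer. In both cases $B+st$ has a face $f$ bounded by $st$ and by a path through $K$. This face is internal, since it misses a vertex of $T$.

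In a brick, the only faces incident to both ends of an edge are the two faces of that edge. So all the vertices of $B$ outside $H$ lie in the face of $H$ at $st$ other than $f$. One of them belongs to $T$ and is outer, so this is the outer face of $H$. Therefore $B+st$ arises by attaching $H$ to the $2$-connected graph $B'=(B+st)-K$, whose outer cycle still contains $(y,c,y')$.
\end{proof}

We can now replace a pendant edge by an arbitrary $2$-connected graph.

\begin{lemma}\label{le:block}
Let $\Gamma$ be a good drawing of a plane graph $G'$ that has a vertex $x$ of degree one, with neighbor $c$. Then $x$ is exposed.

Further, let $B$ be a $2$-connected plane graph with outer vertex $c$. Let $G$ be obtained by putting $B$ in the place of the edge $cx$, with $G'-x$ in the outer face of $B$. Then $G$ has a good drawing in which the outer vertices of $B$ other than $c$ are exposed, and so are the vertices other than $x$ that are exposed in $\Gamma$.
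\end{lemma}

\begin{proof}
A path linking a vertex $w\neq x$ to $x$ ends with the edge $cx$. Hence
\begin{equation}\label{eq:leaf}
\ip{x-c}{x-w}>0\qquad\text{for every vertex $w\neq x$ of $\Gamma$,}
\end{equation}
and $x$ is exposed.

For the second statement we use induction on the number of vertices of $B$. We prove the stronger claim that all the rim edges of $B$ are exposed. Their ends are exactly the outer vertices other than $c$.

Suppose first that $B$ is a sector with apex $c$. Replace the edge $cx$ by a drawing $\Delta$ of $B$ that is far enough along the sequence of Lemma~\ref{le:onepole}. It lies in the convex hull of $c$ and a small disk around $x$, so the result is a planar drawing of $G$. The links between old nodes do not use $cx$, and the new nodes are linked to one another by Lemma~\ref{le:tangential}(b). Slide the new marks slightly, so that no old node lies on the perpendicular through a new mark. Then Lemma~\ref{le:collapse} links old nodes to new ones, and the drawing is good. Exposed vertices other than $x$ remain exposed, since the new vertices are close to $x$. The rim edges are exposed by~(\ref{eq:leaf}) and by Property~2 of Lemma~\ref{le:onepole}.

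Otherwise, let $B'$, $st$, and the brick $H$ be given by Lemma~\ref{le:decompose}. Apply induction to $B'$, and then apply Lemma~\ref{le:attach}. The drawing is good, and exposed vertices stay exposed. We check the rim in three cases.
\begin{itemize}
\item If $st$ is not an outer edge of $B'$, the rim is unchanged and stays exposed.
\item If $st$ is outer and $H$ is attached on its internal side, then $st$ is kept and the rim is unchanged. It stays exposed by Properties~1 and~3 of Lemma~\ref{le:attach}.
\item If $st$ is outer and $H$ is attached on its outer side, then $st$ is not an outer edge of $B$. So it is neither $cy$ nor $cy'$, and it is a rim edge of $B'$. It is exposed, and its outer side is the one that contains no vertex. In the rim it is replaced by the other outer edges of $H$, which are exposed by Property~2.
\end{itemize}
This completes the induction.
\end{proof}

Theorem~\ref{th:biconnected} follows from Lemma~\ref{le:block}, applied to a marked drawing of a single edge $cx$, where $c$ is any outer vertex of the given graph. All the outer vertices are exposed in the resulting drawing, so its outer cycle is strictly convex.

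\section{Drawings of Graphs with Cut Vertices}

In this section we treat all connected graphs. A connected plane graph is \emph{unnested} if no cycle encloses a vertex that is not in the block of that cycle.

\begin{theorem}\label{th:fixed}
A connected plane graph has a planar strongly monotone drawing if and only if it is unnested.
\end{theorem}

The necessity of the condition generalizes the argument behind the examples of Kindermann et al.~\cite{kssw}.

\begin{lemma}\label{le:necessary}
A plane graph with a strongly monotone drawing is unnested.
\end{lemma}

\begin{proof}
Suppose that a cycle $Z$ of a block $B$ encloses a vertex $u$ not in $B$. Some vertex $c$ of $B$ lies on every path from $u$ to $B$. Since $u$ is interior to the convex hull of $Z$, some vertex $v$ of $Z$ satisfies $\ip{v-u}{c-u}<0$. Then no $(v-u)$-monotone path starting at $u$ contains $c$, so none reaches $v$.
\end{proof}

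For sufficiency we need one more operation.

\begin{lemma}\label{le:leaves}
Let $c$ be an exposed vertex of a good drawing $\Gamma$, and let $k\geq 1$. We can add $k$ vertices of degree one adjacent to $c$, consecutive around $c$ and in the outer face, so that the drawing is good and the exposed vertices other than $c$ remain exposed.
\end{lemma}

\begin{proof}
There is an open set of unit vectors $n$ such that $\ip{n}{c-w}>0$ for every node $w\neq c$. Choose distinct vectors $n_1,\dots,n_k$ in this set, close to one another, and a number $\lambda\in(0,1)$ larger than $\ip{n_i}{n_j}$ for all $i\neq j$. Place the $i$-th new vertex at $c+\epsilon n_i$ and the mark of its edge at $c+\lambda\epsilon n_i$. The new edges lie beyond a supporting line of $\Gamma$ at $c$, so the drawing is planar. For small $\epsilon>0$, the other exposed vertices remain exposed.

Let $w\neq c$ be a node of $\Gamma$ and let $q$ be a new node on the $i$-th edge. For small $\epsilon$, a path linking $w$ to $c$ is also $(q-w)$-monotone, and $\ip{q-w}{n_i}>0$. Hence this path extends to one that links $w$ to $q$.

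Nodes on a common edge are clearly linked. Finally, let $q=c+\alpha\epsilon n_i$ and $q'=c+\beta\epsilon n_j$, where $i\neq j$ and $\alpha,\beta\in\{\lambda,1\}$. Then
\[
\ip{q'-q}{-n_i}=\epsilon(\alpha-\beta\ip{n_i}{n_j})>0,\qquad
\ip{q'-q}{n_j}=\epsilon(\beta-\alpha\ip{n_i}{n_j})>0,
\]
so the path through $c$ links $q$ and $q'$.
\end{proof}

We now complete the proof of Theorem~\ref{th:fixed}. Let $G$ be unnested. Every block lies in the closure of the outer face of every other block. In particular, a cut vertex is outer in each of its blocks, and the edges of each block are consecutive around it. The embedding of $G$ is thus determined by the plane embeddings of the blocks and by their cyclic order around each cut vertex.

Start with the drawing of a single outer vertex of $G$. We maintain a good drawing in which every vertex that belongs to an undrawn block is exposed and belongs to at most one drawn block. Let $c$ be such a vertex, and let $B_1,\dots,B_k$ be its undrawn blocks, in their order around $c$. Add $k$ pendant edges at $c$ by Lemma~\ref{le:leaves}. For $i=1,\dots,k$, keep the $i$-th edge if $B_i$ is an edge, and replace it by $B_i$ using Lemma~\ref{le:block} otherwise.

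By Lemma~\ref{le:block}, the outer vertices of each $B_i$ other than $c$ are exposed at the end of this step. They include all the new vertices that belong to undrawn blocks. The previously exposed vertices other than $c$ remain exposed. So the invariant is restored, and the process ends with a good drawing of $G$. Together with Lemma~\ref{le:necessary}, this proves Theorem~\ref{th:fixed}.

\begin{theorem}\label{th:variable}
Let $G$ be a connected graph, and let $G^*$ be obtained from $G$ by adding a vertex adjacent to all the cut vertices of $G$. Then $G$ has a planar strongly monotone drawing if and only if $G^*$ is planar. This can be decided in linear time.
\end{theorem}

\begin{proof}
The graph $G^*$ is planar if and only if $G$ has a planar embedding in which all the cut vertices are outer.

($\Longrightarrow$) By Theorem~\ref{th:fixed}, $G$ has an unnested embedding. Suppose that a cut vertex $c$ is not outer. Then some cycle $Z$ encloses it, and $c$ must belong to the block of $Z$. Being a cut vertex, $c$ has a neighbor outside this block. That neighbor is also enclosed by $Z$, a contradiction.

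($\Longleftarrow$) An embedding in which all the cut vertices are outer induces a plane embedding of each block in which its cut vertices are outer. Reassemble the blocks one at a time along the block-cut tree, so that the new block and the part already assembled lie in each other's outer face. The result is unnested, and Theorem~\ref{th:fixed} applies.

The cut vertices can be found by depth-first search, and planarity can be tested in linear time~\cite{ht74}.
\end{proof}

\section{Open Problems}

Two questions about the size of these drawings remain.

First, strong monotonicity and planarity are preserved by small perturbations, so our drawings can be given integer coordinates. However, our limit arguments give no explicit bound on them. Exponential area is necessary even for trees~\cite{npr}. Do coordinates with polynomially many bits always suffice, and can they be computed in polynomial time?

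Second, the lower bounds of~\cite{npr} are for graphs with many cut vertices. Does every $2$-connected planar graph, or at least every $3$-connected one, have a planar strongly monotone drawing on a grid of polynomial size? This is a special case of another question of Felsner et al.~\cite{fikkms}.

\begin{thebibliography}{99}

\bibitem{spanners}
Aichholzer, O., Borrazzo, M., Bose, P., Cardinal, J., Frati, F., Morin, P., Vogtenhuber, B.: Drawing graphs as spanners. arXiv:2002.05580 (2020)

\bibitem{acdfp}
Angelini, P., Colasante, E., Di Battista, G., Frati, F., Patrignani, M.: Monotone drawings of graphs. J. Graph Algorithms Appl. 16(1), 5--35 (2012)

\bibitem{adk}
Angelini, P., Didimo, W., Kobourov, S., Mchedlidze, T., Roselli, V., Symvonis, A., Wismath, S.: Monotone drawings of graphs with fixed embedding. Algorithmica 71(2), 233--257 (2015)

\bibitem{bs}
Brightwell, G.R., Scheinerman, E.R.: Representations of planar graphs. SIAM J. Discrete Math. 6(2), 214--229 (1993)

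\bibitem{dfs}
Dobkin, D.P., Friedman, S.J., Supowit, K.J.: Delaunay graphs are almost as good as complete graphs. Discrete Comput. Geom. 5, 399--407 (1990)

\bibitem{fikkms}
Felsner, S., Igamberdiev, A., Kindermann, P., Klemz, B., Mchedlidze, T., Scheucher, M.: Strongly monotone drawings of planar graphs. In: SoCG 2016. LIPIcs, vol.~51, pp. 37:1--37:15 (2016). arXiv:1601.01598

\bibitem{fr}
Felsner, S., Rote, G.: On primal-dual circle representations. In: SOSA 2019. OASIcs, vol.~69, pp. 8:1--8:18 (2019)

\bibitem{ht73}
Hopcroft, J.E., Tarjan, R.E.: Dividing a graph into triconnected components. SIAM J. Comput. 2(3), 135--158 (1973)

\bibitem{ht74}
Hopcroft, J.E., Tarjan, R.E.: Efficient planarity testing. J. ACM 21(4), 549--568 (1974)

\bibitem{hr}
Hossain, M.I., Rahman, M.S.: Good spanning trees in graph drawing. Theor. Comput. Sci. 607, 149--165 (2015)

\bibitem{kw}
Katsanou, E., Wolff, A.: Drawings of trees and outerplanar graphs with few directions of monotonicity. arXiv:2611.41491 (2026)

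\bibitem{kssw}
Kindermann, P., Schulz, A., Spoerhase, J., Wolff, A.: On monotone drawings of trees. In: GD 2014. Full version: arXiv:1505.01410

\bibitem{npr}
N\"ollenburg, M., Prutkin, R., Rutter, I.: On self-approaching and increasing-chord drawings of 3-connected planar graphs. J. Comput. Geom. 7(1), 47--69 (2016). arXiv:1409.0315

\end{thebibliography}
\end{document}
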